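# Explicit Hilbert spaces for tensor powers of minimal representations

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $F$ be a local field of characteristic zero, with a nontrivial additive character $\psi$. Let $\mathbf G$ be a split simply connected group of type $E_6$, $E_7$ or $E_8$, and let $\pi$ be the minimal representation of $G=\mathbf G(F)$. If $E$ is an étale $F$-algebra of degree $k$, the minimal representation of $\mathbf G(E)$ restricts to a unitary representation $\pi_E$ of $G$. For $E=F^k$ this is $\pi^{\otimes k}$.

The tensor powers of the oscillator representation are understood because an orthogonal group commutes with them. This suggests two problems:

1. Find symmetries of the representations $\pi_E$ which commute with $G$.
2. Use them to decompose $\pi_E$.

Dvorsky and Sahi [DS], [DS3] solved the second problem for conformal groups of real Jordan algebras, when $k$ is less than the rank of the algebra. Among our groups this covers the tensor square for $E_7$; for representations of rank two see also Salmasian [Sa]. The method is to restrict to a parabolic subgroup. The low-rank theorem which guarantees that nothing is lost does not apply when $k\ge3$.

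We find a symmetry for every $k$ by treating all the algebras $E$ at once. For a monic separable polynomial $f$ of degree $k$, put $E_f=F[t]/(f)$, and define
$$\mathcal H_k=\int^\oplus\pi_{E_f}\,df .$$
Let $Mp_2$ be the metaplectic cover of $SL_2(F)$ (the group itself if $F=\mathbb C$), and let $n(s)$ be its upper unipotent elements.

**Theorem 0.1.** *For every $k$ there is a unitary representation $\rho_k$ of $Mp_2$ on $\mathcal H_k$ which commutes with $G$, and in which $n(s)$ acts by multiplication by $\psi\big(\tfrac s2\operatorname{tr}_{E_f/F}t^2\big)$.*

For $k=3$ the symmetry is much larger. Write $G_2$ for the split group of that type over $F$.

**Theorem 0.2.** *The space $\mathcal K=L^2(F^2)\otimes\mathcal H_3$ carries an explicit unitary representation of $G_2$ which commutes with $G$. In types $E_7$ and $E_8$ it is a multiple of the regular representation of $G_2$.*

Thus $G_2\times E_6$, $G_2\times E_7$ and $G_2\times E_8$ have theta kernels, on functions of $38$, $56$ and $92$ variables. None of these pairs lies in an exceptional simple group.

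In types $E_7$ and $E_8$ we can therefore write
$$\mathcal K=\int^\oplus_{\widehat G_2}\sigma\otimes\Theta(\sigma)\,d\mu(\sigma),$$
where $\mu$ is the Plancherel measure. The unitary representation $\Theta(\sigma)$ of $G$ is nonzero for almost every $\sigma$, and in particular for every discrete series representation.

A cubic étale algebra $E$ determines a conjugacy class of characters $\psi_E$ of the Heisenberg subgroup $H_2$ of $G_2$ [GGS]. Consider the decomposition
$$L^2(H_2\backslash G_2,\psi_E)=\int^\oplus_{\widehat G_2}m_E(\sigma)\,\sigma\,d\mu(\sigma).$$

**Theorem 0.3.** *In types $E_7$ and $E_8$, for every cubic étale algebra $E$,*
$$\pi_E=\int^\oplus_{\widehat G_2}m_E(\sigma)\,\Theta(\sigma)\,d\mu(\sigma).$$
*For $E=F^3$ this is a decomposition of $\pi\otimes\pi\otimes\pi$.*

For $E_7$ the lifts have models of the kind studied in [DS]. Let $P=LU$ be the parabolic subgroup whose abelian radical $U$ is the split Albert algebra $\mathbb J$.

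**Theorem 0.4.** *In type $E_7$, the $U$-spectrum of $\mathcal K$ is carried by the invertible elements of $\mathbb J$. The fibre over such an element, with its action of $G_2$ and of the subgroup $F_4\subset L$ fixing the element, is the minimal representation of $E_8$ restricted to $G_2\times F_4$. Hence $\Theta(\sigma)$ is realized on square-integrable functions on $\mathbb J$ with values in the $L^2$ theta lift of $\sigma$ to $F_4$.*

We do not prove that the $\Theta(\sigma)$ are irreducible or pairwise inequivalent, and we do not determine the full commutant of $G$ on $\mathcal H_k$.

Our starting point is the model of $\pi$ due to Kazhdan [K] and Kazhdan–Savin [KS]. The use of exceptional dual pairs to compare Plancherel decompositions goes back to Gan and Gomez [GG]; see also [FL].

Two heuristics guided us, though neither enters the proofs. First, $\mathcal H_k$ should quantize the space of $\mathbf G$-instantons on the plane [BFG], with $Mp_2$ acting through the plane. Quantizations of this sort over $\mathbb C$ are proposed in [Ga], and for classical groups one would use the Fourier transform on the matrices of [ADHM]. Second, a Hamiltonian $G_2\times E_8$-space of dimension $184$ is suggested by the six-dimensional field theories studied in [MOTZ].

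The numerical data for the three groups are listed in the appendix.

## 1. Preliminaries

### 1.1 Weil representations

Our $L^2$ spaces consist of half-densities, so a birational map $\tau$ acts unitarily by substitution. We denote this operator by $[\tau]$. In a product $[\tau_1][\tau_2]$ the substitution $\tau_1$ is performed first.

A unitary representation of a vector group has the form $Z\mapsto\psi(\langle Z,\xi\rangle)$, and we call the spectral variable $\xi$ its *momentum*. Commuting momenta can be substituted into measurable functions.

For $g\in SL_2(F)$ and $a\in F^\times$, let $g^a$ be the diagonal conjugate of $g$ defined by $n(s)^a=n(s/a)$. Let $\mathsf w\in Mp_2$ lie over $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

A nondegenerate quadratic form $q$, with polar form $\langle\,,\rangle$, has a Weil representation $\omega_q$ in which $n(s)$ acts by $\psi(sq)$. In even dimension it factors through $SL_2(F)$. We write $\omega$ when $q(b)=b^2/2$. If $p$ is the momentum defined by $\psi(sp)=[b\to b+s]$, then conjugation by $\omega(\mathsf w)$ acts by
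$$b\mapsto p,\qquad p\mapsto-b.\tag{1.1}$$

**Lemma 1.1.** *Two unitary representations of a perfect group coincide if they act in the same way, by conjugation, on an irreducible set of operators. The same holds fibrewise for decomposable representations on a direct integral.*

*Proof.* Their ratio is a homomorphism to an abelian group. ∎

### 1.2 The Kazhdan–Savin model

In this subsection $\mathbf G$ may also have type $D_n$, $n\ge4$. Let $\theta$ be the highest root, $\alpha$ the simple root not orthogonal to it, and $\beta=\theta-\alpha$. We write $u_\delta(s)$ for the root subgroups and $\phi_\delta:SL_2\to\mathbf G$ for the root homomorphisms, and put $\phi_0=\phi_\alpha$.

Let $H$ be the Heisenberg subgroup with centre $u_\theta(F)$, and let $W=H/u_\theta(F)$. The simple roots other than $\alpha$ generate a perfect group $G'$, which normalizes $H$ and commutes with $\phi_\theta$. The groups $G'$ and $\phi_0(SL_2)$ generate $G$.

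We use the following result of [KS], in the form given in [KPW], [KP]. There is a split cubic Jordan algebra $J$, with norm $N$, such that $\pi$ acts on $L^2(F\times F\times J)$, in variables $(y,x,X)$, as follows.

- $H$ acts by Schrödinger representations. We have $u_\theta(s)=\psi(sy)$. One Lagrangian acts by $u_\beta(s)=\psi(sx)$ and the characters of $X$. The opposite one acts by $u_\alpha(s)=[x\to x+sy]$ and $[X\to X+yZ]$, $Z\in J$.
- With $\kappa=\psi(N(X)/xy)$, the reflection in $\alpha$ is represented by $w=\kappa^{-1}[(y,x)\to(-x,y)]$.

The same formulas, with $\psi\circ\operatorname{tr}$, define $\pi_E$. Conjugating by $w$, we find that $\phi_0$ is given by
$$u_\alpha(s)=[x\to x+sy],\qquad u_{-\alpha}(s)=\kappa^{-1}[y\to y+sx]\,\kappa ,\tag{1.2}$$
and its torus acts by $[(y,x)\to(cy,x/c)]$. Likewise $G'$ contains the abelian group
$$\mathsf n(Z)=\kappa^{-1}[X\to X-xZ]\,\kappa,\qquad Z\in J.\tag{1.3}$$

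By (1.2), $u_\theta(r)$ conjugates $u_{-\alpha}(s)$ to $u_\beta(-rs)u_{-\alpha}(s)$. Hence conjugation by $\phi_\theta(\mathsf w)$ acts by
$$u_\beta(s)\mapsto u_{-\alpha}(s),\qquad u_{-\alpha}(s)\mapsto u_\beta(-s).\tag{1.4}$$

### 1.3 A second root

We return to type $E$, and let $\gamma$ be a root of $G'$. The roots of $W$ having inner product $1$ with $\gamma$ span an isotropic subspace $V_0$, of dimension $6$, $8$ or $12$. As a $\phi_\gamma$-module, $W$ is the sum of $F^2\otimes V_0$ and a trivial module.

Let $\xi$ be the momentum of $V_0$. By Lemma 1.1 there is a quadratic form $q$ such that, for fixed $y$, the group $\phi_\gamma$ acts by a multiple of $\omega_{q/y}$ in the variable $\xi$. In particular
$$u_\gamma(s)=\psi\big(s\,q(\xi)/y\big).\tag{1.5}$$
The form $q$ is split, because the roots of $V_0$ fall into pairs with sum $\theta+\gamma$. These statements remain true with $\theta$ and $\gamma$ interchanged.

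Put $V=u_\theta(F)\oplus u_\gamma(F)\oplus V_0$ and $m=\dim V$. Together with its opposite, $V$ generates a subgroup of type $Spin(m+2)$, in which it is the radical of the stabilizer of an isotropic line. By (1.5) the spectrum of $V$ is a quadric cone. It is stable under the Levi factor, so it is the null cone.

## 2. The Fourier transform on $\mathcal H_k$

### 2.1 One step of Euclid's algorithm

The space $\mathcal H_k$ consists of functions of $(f,y,x,X)$, with $y,x\in E_f$ and $X\in J\otimes E_f$. The whole group $\mathbf G(F[t])$ acts on it.

We encode a point by the rational functions
$$R(z)=\operatorname{tr}\frac y{z-t},\qquad S(z)=\operatorname{tr}\frac x{z-t},\qquad T(z)=\operatorname{tr}\frac X{z-t}.$$
They vanish at infinity and have common denominator $f$. Let $R_0,S_0,T_0$ be their coefficients of $z^{-1}$. In these terms
$$\kappa=\psi\Big(\sum_{f(z)=0}\operatorname{Res}\frac{N(T)}{RS}\,dz\Big).\tag{2.1}$$

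Put $a=R_0$. Define a scalar $b$, and rational functions $R',S',T'$ vanishing at infinity, by
$$\frac{a^2}R=a(z-b)-R',\qquad \frac{aS}R=S_0+S',\qquad \frac{aT}R=T_0+T'.\tag{2.2}$$
The new functions have a common monic denominator $f_1$ of degree $k-1$. This change of variables is birational, so it gives a unitary isomorphism
$$\mathcal H_k\cong\pi\otimes L^2(F)\otimes\mathcal H_{k-1},\qquad \mathcal H_0=\mathbb C.\tag{2.3}$$
The variables of the three factors are $(a,S_0,T_0)$, $b$ and $(R',S',T')$.

**Lemma 2.1.** *Under (2.3), $H$ acts on the first factor, while $G'$ and the torus of $\phi_0$ act diagonally on the first and third. Moreover*
$$f=(z-b-R'/a)f_1,\qquad \tfrac12\operatorname{tr}_{E_f}t^2=\tfrac12b^2+R_0'/a+\tfrac12\operatorname{tr}_{E_{f_1}}t^2.\tag{2.4}$$

*Proof.* The formulas (2.4), and the assertions about $H$ and the torus, follow directly from (2.2).

To treat $G'$, fix $R$ and give $E=E_f$ the form $(e,e')=\operatorname{tr}(yee')$. Let $E'=1^\perp$, let $t'$ be the compression of $t$ to $E'$, and put $\epsilon=t-b\in E'$. Then
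$$(z-t)^{-1}1=\frac Ra\big(1+(z-t')^{-1}\epsilon\big),\qquad R'=\big(\epsilon,(z-t')^{-1}\epsilon\big).$$
So the cyclic vector $\epsilon$ identifies $E'$ isometrically with $E_{f_1}$, carrying the form defined by $R'$. If $x=y\zeta$ and $\zeta'$ is the projection of $\zeta$ to $E'$, then $S'=(\zeta',(z-t')^{-1}\epsilon)$. The same holds for $T'$.

The fibre over $R$ is the Schrödinger representation of $W\otimes E$. We have shown that (2.3) is its factorization along $W\otimes E=W\oplus(W\otimes E')$. Now apply Lemma 1.1. ∎

### 2.2 Definition of $\rho_k$

Let $\rho_0$ be trivial. Assume Theorem 0.1 for $k-1$, and define
$$\rho_k(g)=1\otimes\omega(g)\otimes\phi_\theta(g^a)\rho_{k-1}(g).\tag{2.5}$$
Here $a$ is the momentum in the first factor.

This is a representation, since $\rho_{k-1}$ commutes with $G$. By (2.4), $\rho_k(n(s))$ is the required function of $f$, so it commutes with $G$. Put $\mathcal F_k=\rho_k(\mathsf w)$. As $\mathsf w$ and the $n(s)$ generate $Mp_2$, everything depends on the following statement.

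**Proposition 2.2.** *$\mathcal F_k$ commutes with $G$.*

For $k=1$ this is clear, and we assume $k\ge2$. The proof occupies the next two subsections.

### 2.3 The remaining root subgroup

By Lemma 2.1, $\mathcal F_k$ commutes with $H$ and $G'$. It also commutes with the torus of $\phi_0$, which rescales $a$ and $R_0'$ by the same factor. It remains to treat $u_{-\alpha}$.

Let $\mathsf U\subset HG'$ be generated by $\mathsf n(J)$ and the root subgroups of $H$ other than $u_\alpha$. It is normalized by $\phi_0$, and we put $\mathsf P=\phi_0(SL_2)\mathsf U$. The variables $(R_0,S_0,T_0)$ are the momenta of an abelian normal subgroup of $\mathsf P$.

Let $\mathsf B\subset\mathsf P$ be the product of $\mathsf U$ with the upper triangular subgroup of $\phi_0$. The $\mathsf B$-orbit of $(1,0,0)$ is $\{R_0\ne0\}$. The stabilizer of this point in $\mathsf P$ is generated by $u_{-\alpha}$ and a subgroup of $\mathsf U$.

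By (1.2) and (1.3), $\mathcal H_k|_{\mathsf P}$ is induced from the action of this stabilizer on the fibre
$$L^2\{R_0=1,\ S_0=0,\ T_0=0\}=L^2(F)\otimes\mathcal H_{k-1}.$$
Since $\mathcal F_k$ commutes with $\mathsf B$, it suffices to show that its fibre
$$\mathcal F=\omega(\mathsf w)\otimes\phi_\theta(\mathsf w)\mathcal F_{k-1}$$
commutes with the operator $\Xi(s)$ by which $u_{-\alpha}(s)$ acts on this fibre.

From now on root subgroups act on $\mathcal H_{k-1}$, and $\kappa'$ is the function (2.1) on that space. Let $c=S_0'$ and $d$ be the momenta of the commuting groups $u_\beta(F)$ and $u_{-\alpha}(F)$. Fix $s\in F$, and put
$$A=\psi(scp),\qquad B=\psi(-sbd),\qquad C=u_{-\alpha}(st),$$
$$D=\kappa'^{-1}\Big[(R',S',T')\to\frac{(R',S',T')}{1+sS'}\Big]\kappa'.$$

**Lemma 2.3.** $\Xi(s)=ABCD$.

*Proof.* We have $\Xi(s)=\kappa^{-1}[R\to R+sS]\kappa$. We first replace $\kappa$ by $\kappa'$. On the fibre,
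$$\frac{N(T)}{RS}=\frac{R\,N(T')}{S'}=O(z^{-3}).$$
Generically its poles are simple, and lie at the zeros of $f$, $R$ and $S$.

Since $-1/R$ and $R'$ have the same polar parts at finite points, the residues at the zeros of $R$ are the negatives of those defining $\kappa'$. The residues at the zeros of $S$ are unchanged by $R\to R+sS$. By the residue theorem, $\kappa/\kappa'$ is invariant under this substitution. So we may use $\kappa'$.

The substitution divides each of $1/R$, $S'$, $T'$ by $1+sS'$. Expanding at infinity, we see that it replaces $b$ and $R'$ by
$$\tilde b=b+sc,\qquad \tilde R'=\frac{R'-s\tilde bS'+s(zS'-c)}{1+sS'}.$$
This is the composite of the following substitutions, in this order:

1. $b\to b+sc$;
2. $R'\to R'-sbS'$;
3. $R'\to R'+s(zS'-c)$;
4. division of $R',S',T'$ by $1+sS'$.

After conjugation by $\kappa'$ they become $A,B,C,D$. ∎

**Lemma 2.4.** *Conjugation by $\mathcal F$ interchanges $A$ with $B$, and $C$ with $D$.*

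*Proof.* By (1.1) and (1.4) it sends $(b,p,c,d)$ to $(p,-b,d,-c)$. This proves the first assertion.

For the second, apply (2.2) to $\mathcal H_{k-1}$, and call the resulting scalars $a',b'$. Then $u_\theta(st)=\psi(sa'b')$. By (2.5) and (1.1), conjugation by $\mathcal F_{k-1}$ acts by
$$u_\theta(st)\ \mapsto\ [b'\to b'+sa']\ \mapsto\ u_\theta(-st).$$
The middle substitution divides $R',S',T'$ by $1-sR'$.

By induction $\mathcal F_{k-1}$ commutes with $w$. Conjugating the last display by $w$, we obtain
$$u_\beta(-st)\ \mapsto\ D\ \mapsto\ u_\beta(st).$$
Combining this with (1.4) proves the assertion. ∎

### 2.4 Proof of Theorem 0.1

Put $Z=\psi(s^2cd)=\kappa'^{-1}[R'\to R'+s^2cS']\kappa'$. The Heisenberg relation between $b$ and $p$ gives $AB=BAZ^{-1}$.

The substitutions underlying $CD$ and $DC$ agree on $S'$ and $T'$. They send $R'$ respectively to
$$\frac{R'+s(zS'-c)}{1+sS'}\qquad\text{and}\qquad\frac{R'+s(zS'-c)-s^2cS'}{1+sS'}.$$
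Hence $CD=ZDC$. By Lemmas 2.3 and 2.4,
$$\Xi(s)=ABCD=BADC=\mathcal F\,\Xi(s)\,\mathcal F^{-1}.$$
This proves Proposition 2.2, and completes the induction. ∎

## 3. The tensor cube and $G_2$

### 3.1 The polynomial $f$ as a determinant

Apply (2.3) to $\mathcal H_3$. On the factor $\mathcal H_2$, apply an element of $G$ which conjugates $\phi_\theta$ to $\phi_\gamma$. It commutes with $\rho_2$ and with functions of $f_1$. Then apply (2.3) twice more. We obtain
$$\mathcal H_3\cong L^2(F^3)\otimes\pi^{(1)}\otimes\pi^{(2)}\otimes\pi^{(3)},$$
with variables $b_1,b_2,b_3$ in $F^3$ and three copies of $\pi$.

Let $y_j$ and $\xi_j$ be the momenta of $u_\theta$ and $V_0$ on $\pi^{(j)}$. Put $\tilde q=q/(y_1y_2)$, and
$$a_1=\frac{y_3}{y_2},\qquad a_2=\frac{q(\xi_3)}{y_1y_3},\qquad a_3=\tilde q(\xi_2).$$
Note that $\tilde q(\xi_3)=a_1a_2$.

Define three commuting representations of $SL_2(F)$:

- $r_1(g)=\phi_\theta(g^{y_2})$, acting on $\pi^{(3)}$;
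- $r_2(g)=\phi_\gamma(g^{y_1})$, acting on $\pi^{(3)}$;
- $r_3(g)=\phi_\gamma(g^{y_1})$, acting on $\pi^{(2)}$.

Then $r_i(n(s))=\psi(sa_i)$.

**Lemma 3.1.** *We have $\rho_3(g)=\omega(g)^{\otimes3}\otimes r_1(g)r_2(g)r_3(g)$, and*
$$f(z)=\prod_i(z-b_i)-\sum_i(z-b_i)a_i-\langle\xi_2,\xi_3\rangle_{\tilde q}.$$

*Proof.* The first formula follows from (2.5) and Lemma 2.1.

For the second, let $M_0$ and $M_1$ be the momenta of $u_\gamma(s)$ and $u_\gamma(st)$ on $\mathcal H_2$. Use the orthogonal basis $1,\epsilon$ from the proof of Lemma 2.1. It satisfies
$$(1,1)=y_2,\quad(\epsilon,\epsilon)=(t,\epsilon)=y_3,\quad (t,1)=b_2y_2,\quad(t\epsilon,\epsilon)=b_3y_3.$$
With $c_j=q(\xi_j)/y_j$, formula (1.5) over the quadratic algebra gives
$$M_0=c_2+c_3,\qquad M_1=b_2c_2+b_3c_3+\langle\xi_2,\xi_3\rangle_q/y_2.$$

By (2.4), $f_1=(z-b_2)(z-b_3)-a_1$. The function $R'$ of the first step begins $M_0z^{-1}+M_1z^{-2}$, so
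$$f_1R'=c_2(z-b_3)+c_3(z-b_2)+\langle\xi_2,\xi_3\rangle_q/y_2.$$
Now use (2.4) again. ∎

In particular the norm of $t$ is
$$\mathsf N=-f(0)=b_1b_2b_3-\sum_i b_ia_i+\langle\xi_2,\xi_3\rangle_{\tilde q}.\tag{3.1}$$

### 3.2 A relation of type $A_2$

Formula (3.1) has the shape of a Jordan norm. Indeed, in any of the models of 1.2 we can use Peirce coordinates, in which
$$N=b_1b_2b_3-\sum_i b_iq_i(\zeta_i)+(\text{a trilinear form in }\zeta_1,\zeta_2,\zeta_3).$$

The three primitive idempotents $e_i$ give commuting root homomorphisms $\phi_1,\phi_2,\phi_3$ with $\phi_i(n(s))=\mathsf n(se_i)$. Together with $\phi_0$ they are the fundamental homomorphisms of a group $Spin(8)$. Its subgroup $G_2$ is generated by $\phi_0$ and the diagonal homomorphism $\phi=\phi_1\phi_2\phi_3$.

Let $\pi_4$ be the model for $Spin(8)$, on functions of $(y,x,b_1,b_2,b_3)\in F^5$. By (1.3),
$$\phi_i(n(s))=\psi\big(s(q_i(\zeta_i)-b_jb_l)/y\big)\,[b_i\to b_i-sx],\qquad\{i,j,l\}=\{1,2,3\}.\tag{3.2}$$
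The module $W$ is the sum of $(F^2)^{\otimes3}$ and of three modules $F^2\otimes\{\zeta_i\}$, with $\phi_i$ acting nontrivially only on the $i$th of these three. So Lemma 1.1 shows that $\phi_i(g)$ acts by
$$\pi_4(\phi_i(g))\otimes\omega_{q_i}(g^y).\tag{3.3}$$

**Lemma 3.2.** *For almost all $(c_2,c_3)\in F^2$ the following holds. Let $q_1$ be a split form on a space $Y$ of even dimension at least $6$, and let $\eta\in Y$ satisfy $q_1(\eta)=c_2c_3$. On $L^2(F^5\times Y)$, let $\phi_1$ act by (3.3), and let $\phi_0$ act by (1.2) with*
$$N=b_1b_2b_3-b_1q_1(\zeta_1)-b_2c_2-b_3c_3+\langle\zeta_1,\eta\rangle.$$
*Then these actions extend to a unitary representation of $SL_3(F)$, with $\phi_0$ and $\phi_1$ as its fundamental homomorphisms.*

*Proof.* By Witt's theorem, $Y$ is the sum of a hyperbolic plane containing $\eta$ and of $r\ge2$ further hyperbolic planes. These further planes enter our operators only through their Weil representation. That representation is $L^2((F^2)^r)$, an infinite multiple of the regular representation of $SL_2(F)$. Up to unitary equivalence, the operators therefore depend only on $c_2$ and $c_3$.

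Now take the model for $E_8$. Here the $\zeta_i$ are split octonions, the $q_i$ are their norms, and the trilinear form is $\langle\zeta_1,\overline{\zeta_2\zeta_3}\rangle$. Restrict to the subgroup $SL_3(F)$ generated by $\phi_0$ and $\phi_1$, and decompose over $(\zeta_2,\zeta_3)$. The fibres are our operators, with $r=3$ and $c_i=q_i(\zeta_i)$. ∎

### 3.3 An auxiliary spin group

Fix $y_1$ and $y_2$. Let $\mathsf D$ be the split group $Spin(m+6)$. Its model $\pi_{\mathsf D}$ has variables $(y,x,b_3,v)$, where $v=(b_1,b_2,\xi_2)$, and norm
$$N_{\mathsf D}=b_3\big(b_1b_2-\tilde q(\xi_2)\big).$$
Take $(y,x)$ as the variables of the factor $L^2(F^2)$ of $\mathcal K$. Then the fibre of $\mathcal K$ over $(y_1,y_2)$ is a multiple of the space
$$\Omega=\pi_{\mathsf D}\otimes\pi^{(3)}.$$

We have $\mathsf D'=\phi_3(SL_2)\times Spin(m+2)$. The second factor contains the abelian radical $\{\mathsf n(v)\}$ and a group $Spin(m)$, which acts on $\pi_{\mathsf D}$ by linear substitutions in $v$. We choose the fundamental homomorphisms of $\mathsf D$ to be $\phi_3,\phi_0,\phi_1$ and those of $Spin(m)$.

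By (3.1), $\mathsf N=N_{\mathsf D}-\ell(v)$, where
$$\ell(v)=b_1a_1+b_2a_2-\langle\xi_2,\xi_3\rangle_{\tilde q}.$$
There is a linear isomorphism $\iota_y$ of $\{\mathsf n(v)\}$ onto $V\subset G$ such that $\iota_y(\mathsf n(v))$ acts on $\pi^{(3)}$ by $\psi(\ell(v)/y)$.

Since $a_1a_2=\tilde q(\xi_3)$, this isomorphism matches the null cones. It therefore extends to a graded homomorphism of Lie algebras, and so to $\iota_y:Spin(m+2)\to G$. Its restriction to $Spin(m)$ is independent of $y$. It carries $\phi_1,\phi_2$ to root homomorphisms for $\theta,\gamma$. We let $\iota_y$ be trivial on $\phi_3$.

**Proposition 3.3.** *There is a unitary representation of $\mathsf D$ on $\Omega$ in which $g\in\mathsf D'$ acts by $\pi_{\mathsf D}(g)\otimes\pi^{(3)}(\iota_y(g))$, and $\phi_0$ acts by (1.2) with $N=\mathsf N$.*

*Proof.* By the Curtis–Tits theorem [T, 13.32], $\mathsf D$ is the amalgam of the subgroups generated by pairs of fundamental homomorphisms. Pairs inside $\mathsf D'$ require no verification. The group $Spin(m)$ fixes $\mathsf N$, so it commutes with $\phi_0$.

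There remain the pairs $(\phi_0,\phi_3)$ and $(\phi_0,\phi_1)$. By (3.3), $\phi_i(g)$ acts on $\Omega$ by
$$\pi_4(\phi_i(g))\otimes r_i(g^y),\qquad i=1,2,3.\tag{3.4}$$

For $\phi_3$, decompose over $(a_1,a_2,\xi_3)$. After permuting the indices, Lemma 3.2 applies with the form $\tilde q$, the variable $\xi_2$, and $\eta=\xi_3$.

For $\phi_1$, decompose over $(a_2,\xi_2)$. By 1.3, $r_1$ becomes a multiple of the Weil representation of $q_1=\tilde q/a_2$ in the variable $\xi_3$. Lemma 3.2 applies with $\eta=a_2\xi_2$, for which $q_1(\eta)=a_2a_3$.

In both cases the two scalar parameters have absolutely continuous spectral measure, so the exceptional set of the lemma can be ignored. The resulting homomorphism is continuous on root subgroups, hence on the big cell, and hence on $\mathsf D$. ∎

### 3.4 Proof of Theorem 0.2

Restrict Proposition 3.3 to $G_2$ and integrate over $(y_1,y_2)$. This gives a representation of $G_2$ on $\mathcal K$. The operators of $\phi_0$ involve only $y$, $x$ and $f(0)$, so they commute with $G$.

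Under the diagonal $\phi$, the module $(F^2)^{\otimes3}$ is the sum of $S^3F^2$ and of the span of the characters and translations of the traceless part of $(b_1,b_2,b_3)$. We have
$$-\sum_{i<j}b_ib_j=\tfrac12\sum b_i^2-\tfrac12\Big(\sum b_i\Big)^2.$$
So by (3.2), $\pi_4(\phi(g))$ and $\omega(g^y)^{\otimes3}$ act in the same way on the second summand. Here $g^y$ may be lifted to $Mp_2$ in any measurable way.

By (3.4) and Lemma 3.1, $\phi(g)$ therefore acts on $\mathcal K$ by
$$e_y(g)\,\rho_3(g^y),\qquad e_y(g)=\pi_4(\phi(g))\big(\omega(g^y)^{\otimes3}\big)^{-1},\tag{3.5}$$
where $e_y(g)$ lies in the von Neumann algebra generated by the characters and translations of $x$ and of $\sum b_i=\operatorname{tr}t$. The translations of $\sum b_i$ are the conjugates of its characters by $\mathcal F_3$. By Theorem 0.1, both factors in (3.5) commute with $G$. This proves the first assertion.

Now let $G$ be of type $E_7$ or $E_8$, so that $\dim V_0\ge8$. Our $Spin(8)$ is conjugate in $\mathsf D$ to a subgroup of $Spin(V_0)\subset Spin(m)$. This subgroup acts on $\pi_{\mathsf D}$ by linear substitutions, with one $8$-dimensional constituent.

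It acts on $\pi^{(3)}$ through a subgroup of type $D_4$ in $G'$. Under this subgroup $W$ consists of trivial modules and of four or six $8$-dimensional modules. These are orthogonal, so $W$ has an invariant Lagrangian containing at least two of them. By Lemma 1.1 the action on $\pi^{(3)}$ is a multiple of the linear action on functions on this Lagrangian.

Consequently $\Omega|_{G_2}$ is a multiple of $L^2$ of a linear representation containing three copies of the traceless octonions. Three generic octonions generate the octonion algebra, so $G_2$ acts freely, with locally closed orbits, outside a null set. Hence $\Omega|_{G_2}$ is a multiple of the regular representation. ∎

### 3.5 Proof of Theorem 0.3

Let $\mathsf P_2\subset G_2$ be generated by $\phi_0$ and the elements $\phi(n(s))$. It is the derived group of a maximal parabolic subgroup. With $\kappa=\psi(\mathsf N/xy)$, formulas (3.2) and (3.4) give
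$$\phi(n(s))=\kappa^{-1}[b_i\to b_i-sx\ \text{ for all } i]\,\kappa.$$
Simultaneous translation of the $b_i$ commutes with $G$ and translates the roots of $f$. It follows that
$$\mathcal K|_{\mathsf P_2\times G}=\int^\oplus\lambda_f\otimes\pi_{E_f}\,df,\tag{3.6}$$
where $f$ runs over the cubics without quadratic term and $\lambda_f$ acts on functions of $(y,x,\operatorname{tr}t)$.

These three variables are the momenta of an abelian normal subgroup of $\mathsf P_2$, and they range over a single orbit up to a null set. The stabilizer of $(1,0,0)$ is a conjugate of $H_2$. By the formulas above it acts through the character $\psi_f$ attached to the binary cubic form $f$. So the $\lambda_f$ are irreducible and pairwise inequivalent, and
$$\operatorname{Ind}_{\mathsf P_2}^{G_2}\lambda_f=L^2(H_2\backslash G_2,\psi_{E_f}).$$
By Theorem 0.2 and (3.6), $df$ is in the Plancherel class of $\mathsf P_2$.

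Mackey's reciprocity theorem [M, Theorem 5.1] provides a measure $\nu$ on the pairs $(\sigma,f)$, whose marginals are in the two Plancherel classes, and a function $m(\sigma,f)$, such that almost everywhere
$$\sigma|_{\mathsf P_2}=\int^\oplus m(\sigma,f)\,\lambda_f\,d\nu_\sigma(f),\qquad \operatorname{Ind}\lambda_f=\int^\oplus m(\sigma,f)\,\sigma\,d\nu^f(\sigma).$$
Here $\nu_\sigma$ and $\nu^f$ are the conditional measures. Insert the first formula into the definition of $\Theta$ and compare with (3.6). For almost every $f$ we obtain
$$\pi_{E_f}=\int^\oplus m(\sigma,f)\,\Theta(\sigma)\,d\nu^f(\sigma).$$

Given $E$, the polynomials with $E_f\cong E$ form a nonempty open set, on which $\operatorname{Ind}\lambda_f$ is constant. The class of $\nu^f$ is then constant almost everywhere on this set, so it is absolutely continuous with respect to $\mu$. Choosing a typical $f$ in the set proves the theorem. ∎

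### 3.6 Proof of Theorem 0.4

Let $G$ be of type $E_7$, and identify the dual of $U$ with $\mathbb J$. Since $U\cap H$ is maximal abelian in $H$, the group $U$ has simple spectrum on $\pi$. By (1.5) this spectrum is the $17$-dimensional variety $\mathcal O_1$ of elements of rank one, as in [DS].

Thus $\mathcal H_3$ consists of functions of $f$ and $Y\in\mathcal O_1(E_f)$. The groups $U(F)$ and $U(Ft)$ have momenta
$$A=\operatorname{tr}Y,\qquad B=\operatorname{tr}(tY).$$
The map $(f,Y)\mapsto(A,B)$ is birational onto $\mathbb J\times\mathbb J$. Indeed, if $A$ is taken as the unit, then $f$ is the characteristic polynomial of $B$, and $Y$ is its system of spectral idempotents.

Each open $L$-orbit contains a diagonal element $A$, which we take as the unit. The fibre of $\mathcal H_3$ over it is $L^2(\mathbb J,dB)$, and $\mathsf N$ is the norm of $B$.

We claim that $\rho_3$ acts on this fibre by the Weil representation of $\frac12\operatorname{tr}B^2$. Use the coordinates (2.3), in which $t\cdot1=b+\epsilon$. The Schrödinger model and (1.5) show that
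$$B=bY_0+(\text{terms independent of }b),$$
where $Y_0\in\mathcal O_1$ is the momentum of $U$ on the first factor. The element $Y_0$ agrees with $A$ on $U\cap H$. On our fibre it is therefore the first diagonal idempotent $e$, and $b=\operatorname{tr}(eB)$.

By (2.5), $\mathcal F_3$ conjugates $\psi(s\operatorname{tr}(eB))$ to an operator translating $B$ by $se$, and $\rho_3$ acts on this pair of operators in the standard way. The $F_4$-orbit of $e$ spans $\mathbb J$. Hence the characters of $B$ and their conjugates by $\mathcal F_3$ form an irreducible Heisenberg system, on which $Mp_2\times F_4$ acts in the standard way. By the Stone–von Neumann theorem and Lemma 1.1, the claim follows, and $F_4$ acts by linear substitutions.

The fibre of $\mathcal K$ is thus $L^2(F^2\times\mathbb J)$, with $\phi_0$ acting by (1.2) and $\phi$ acting by (3.5). By (3.3), these are exactly the operators of $G_2$ in the model for $E_8$. ∎

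## Appendix. The groups under consideration

| $G$ | $\dim J$ | $m$ | auxiliary group $\mathsf D$ | variables in $\mathcal H_k$ | variables in $\mathcal K$ |
|---|---|---|---|---|---|
| $E_6$ | 9 | 8 | $Spin(14)$ | $12k$ | 38 |
| $E_7$ | 15 | 10 | $Spin(16)$ | $18k$ | 56 |
| $E_8$ | 27 | 14 | $Spin(20)$ | $30k$ | 92 |
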